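\documentclass[11pt]{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\floatname{algorithm}{Pseudocode}
\algtext*{EndFor}

\newtheorem{GlobalTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Alg}{\texttt{Alg-Prices}}

\title{The Approximation Threshold of Generalized Network Design\\ under (Dis)economies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{generalized network design (GND)}, every request chooses a set of resources, and every resource pays a function $F$ of its load. Emek, Kutten, Lavi, and Shi (STOC 2018) gave an approximation framework for cost functions made of a startup cost and a sum of powers. It needs only a $\varrho$-approximate oracle for serving one request under linear tolls. Their ratio has since been improved several times. We determine the best possible ratio. If $\alpha$ is the top exponent of $F$, it is
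\[
\Gamma_\varrho(F)=\max\left\{\varrho\cdot\max_{k\in\mathbb{Z}_{\ge1}}\frac{kF(1)}{F(k)},\ \E\big[\mathrm{Poisson}(\varrho)^{\alpha}\big]\right\}.
\]
Specifically:
(1) a deterministic, combinatorial, strongly polynomial algorithm comes within a factor $1+\epsilon$ of $\max_e\Gamma_\varrho(F_e)$, with unrelated weights and resource specific cost functions;
(2) for every such $F$, beating $\Gamma_1(F)$ by a constant is NP-hard already for routing in undirected graphs with identical edges and identical weights;
and
(3) for every $F$ and every $\varrho\ge1$, beating $\Gamma_\varrho(F)$ by a constant is NP-hard for some family of requests with a polynomial time $\varrho$-oracle.
The upper bound rests on a sharp decoupling inequality for these non-convex functions.
\end{abstract}

\noindent\textbf{Keywords:} Approximation algorithms, hardness of approximation, generalized network design, (dis)economies of scale, energy efficient routing, decoupling

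\section{Introduction}

\paragraph{Generalized Network Design.}
A GND instance consists of a finite set $E$ of \emph{resources} and $N$ \emph{requests}. Request $i$ comes with a collection $P_i\subseteq2^E$ of \emph{replies}, described by $\operatorname{poly}(|E|)$ bits, and with positive integer \emph{weights} $w_i(e)$, $e\in E$. A solution $p$ selects one reply $p_i\in P_i$ per request. Its cost is
\[
C(p)=\sum_{e\in E}F_e\Big(\sum_{i:\,e\in p_i}w_i(e)\Big),
\]
and the minimum cost is denoted by $C^*$. The basic example is \emph{routing}, where $E$ is the edge set of a graph and $P_i$ is the set of $(s_i,t_i)$-paths. Steiner tree requests, Steiner forest requests, and jobs on unrelated machines are other examples.

Following Emek, Kutten, Lavi, and Shi \cite{EKLS18}, we access the requests through a \emph{reply $\varrho$-oracle}. This is an efficient procedure that receives $P_i$ and tolls $\tau:E\to\mathbb{R}_{>0}$ and finds a reply whose total toll is within a factor $\varrho$ of the minimum. Shortest paths give $\varrho=1$ for routing, and one can take $\varrho=1.39$ for undirected Steiner trees \cite{BGRS13}.

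\paragraph{(Dis)economies of Scale.}
A device that adapts its speed to its load pays for being switched on and then pays superlinearly for the load. The \emph{real exponent polynomial (REP)} cost functions of \cite{EKLS18} model this behavior. For constants $\alpha_1,\dots,\alpha_q>1$, they have the form
\begin{equation}\label{eq:rep}
F(l)=\sigma\cdot\one[l>0]+g(l),\qquad g(l)=\sum_{j\in[q]}\xi_j\,l^{\alpha_j},
\end{equation}
where $\sigma,\xi_j\ge0$ and some $\xi_j$ is positive. The coefficients may vary between resources. Write $\kappa(F)=\min_j(\sigma/\xi_j)^{1/\alpha_j}$, $\kappa=\max_e\kappa(F_e)$, and $\alpha=\max_j\alpha_j$. The main theorem of \cite{EKLS18} is a randomized, combinatorial, strongly polynomial algorithm of ratio $O(\varrho^{\alpha+1}+\varrho\kappa)$, where the hidden constant depends on $q$ and the exponents.

\paragraph{The Approximation Threshold.}
Let $\Pi_v$ denote a Poisson variable of mean $v$ and put $\B_\beta(v)=\E[\Pi_v^\beta]$. Thus $\B_\beta=\B_\beta(1)$ is the fractional Bell number, $\B_2(v)=v^2+v$, and $\B_3(v)=v^3+3v^2+v$. For a REP function $F$, let $\alpha(F)$ be its largest exponent with a positive coefficient, and define
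\[
K(F)=\max_{k\in\mathbb{Z}_{\ge1}}\frac{kF(1)}{F(k)},\qquad
\Gamma_\varrho(F)=\max\big\{\varrho K(F),\ \B_{\alpha(F)}(\varrho)\big\}.
\]
The first term measures what is lost when requests fail to share a resource, and the second measures what is lost when they collide. We have $K(F)\le1+\kappa(F)$ and $\B_\beta(\varrho)\le\varrho^\beta\B_\beta$ (Sec.~\ref{sec:prelim}).

\begin{GlobalTheorem}\label{thm:alg}
Let $\mathcal{P}$ be a GND problem with REP cost functions whose requests admit a reply $\varrho$-oracle. For every $\epsilon>0$, there is a deterministic combinatorial algorithm for $\mathcal{P}$ with approximation ratio
\[
(1+\epsilon)\cdot\max_{e\in E}\Gamma_\varrho(F_e).
\]
The number of its oracle calls and arithmetic operations is polynomial in $N$, $|E|$, $1/\epsilon$, and $\log\varrho$.
\end{GlobalTheorem}

The next two theorems show that this ratio is optimal for each individual cost function.

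\begin{GlobalTheorem}\label{thm:routing}
For every REP function $F$ and every $\epsilon>0$, it is NP-hard to approximate GND with routing requests within $\Gamma_1(F)-\epsilon$. This holds in undirected graphs and in directed graphs, even if all edges have cost function $F$ and all weights equal one constant.
\end{GlobalTheorem}

\begin{GlobalTheorem}\label{thm:oracle}
For every REP function $F$, every $\varrho\ge1$, and every $\epsilon>0$, there is a family of succinctly represented requests with a polynomial time reply $\varrho$-oracle for which it is NP-hard to approximate GND within $\Gamma_\varrho(F)-\epsilon$. This holds even if all resources have cost function $F$ and all weights equal one constant.
\end{GlobalTheorem}

For instance, the threshold for routing with $F(l)=\sigma\one[l>0]+l^2$ is $2$ when $\sigma\le14$, and it is asymptotic to $\sqrt\sigma/2$ as $\sigma$ grows. The family in Thm.~\ref{thm:oracle} is artificial. The theorem rules out a better general framework, but particular families other than routing, such as unrelated machines, may admit better ratios.

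\subsection{Comparison to Existing Results}

\paragraph{Upper Bounds.}
Table~\ref{tab:comparison} lists the known guarantees. The journal version \cite{EKLS20} of \cite{EKLS18} lowers $\varrho^{\alpha+1}$ to $\varrho^\alpha$, with a hidden factor reported in \cite{NW24} to be $3^{\alpha^2}$. Nagarajan and Wang \cite{NW24} reduced the dependence on $\alpha$, and Li, Li, and Nagarajan \cite{LLN26} recently reduced it further. These two algorithms are faster than ours and work online. Both replace the startup cost by a linear term, which loses a constant factor before any optimization takes place.

For $q=1$, $\kappa\ge1$, and an exact oracle, the bound of \cite{LLN26} is about $\max\{5.8\kappa,16.7\}$ when $\alpha=2$ and about $\max\{8.7\kappa,162\}$ when $\alpha=3$. Ours is $\max\{K,2\}$ and $\max\{K,5\}$, where $K\sim\kappa/2$ and $K\sim0.53\kappa$, respectively, for large $\kappa$. For fixed exponents, then, Thm.~\ref{thm:alg} improves on \cite{NW24,LLN26} by a constant factor, and Thm.~\ref{thm:oracle} shows that no further improvement is possible.

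The closest algorithmic work is that of Makarychev and Sviridenko \cite{MS18}. For $\sigma=0$ and exact linear optimization, they obtain $(1+\epsilon)\B_\alpha$ by solving a configuration LP with the ellipsoid method and applying a decoupling inequality for convex functions. We use their relaxation and build on their inequality.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
paper & restrictions & algorithm & approx.\ ratio\\\hline
\cite{EKLS18} & none & randomized & $O_\alpha(\varrho\kappa+\varrho^{\alpha+1})$\\\hline
\cite{EKLS20} & none & randomized & $O_\alpha(\varrho\kappa+\varrho^{\alpha})$\\\hline
\cite{NW24} & none & online & $O(\varrho\kappa+(\eu\alpha\varrho)^\alpha)$\\\hline
\cite{LLN26} & $q=1$, $\kappa\ge1$ & online & $2\max\{\lambda\kappa,\lambda^\alpha\}$, $\lambda=\frac{\alpha}{\ln(1+1/\varrho)}$\\\hline
\cite{MS18} & $\sigma=0$, $\varrho=1$ & ellipsoid & $(1+\epsilon)\B_\alpha$\\\hline
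current & none & deterministic & $(1+\epsilon)\max\{\varrho K,\B_\alpha(\varrho)\}$, optimal\\\hline
\end{tabular}
\caption{\label{tab:comparison}Guarantees for GND with unrelated weights. Here $K=\max_eK(F_e)\le1+\kappa$.}
\end{table}

\paragraph{Lower Bounds.}
Paccagnan and Gairing \cite{PG21} proved tight NP-hardness for minimizing the social cost of congestion games with convex total costs, including the factor $\B_\alpha$ for $l^\alpha$. Fischer, Gairing, and Paccagnan \cite{FGP23} extended it to weighted games. Those reductions produce general set systems as strategy spaces. Thm.~\ref{thm:routing} gives the same factor for paths in a graph, and it also covers startup costs.

A lower bound of $\Omega(\kappa)$ was known for deterministic online algorithms \cite{NW24}. Offline, the evidence that $\kappa$ must appear in the ratio came from the hardness of buy-at-bulk network design and of directed Steiner forest \cite{And04,DK99}; see \cite{AFZZ12,NW24}. We know of no earlier offline bound linear in $\kappa$. Undirected routing with a uniform cost function has $\operatorname{polylog}(N)$-approximations \cite{AAZ16,AIK20}. This is consistent with Thm.~\ref{thm:routing}, where $F$ is fixed and $N$ grows.

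\subsection{Paper Organization}
Sec.~\ref{sec:prelim} collects notation and elementary facts, and Sec.~\ref{sec:overview} outlines the proofs. The algorithm is described in Sec.~\ref{sec:alg} and analyzed in Sec.~\ref{sec:analysis}, using a decoupling inequality proved in Sec.~\ref{sec:decoupling}. Thm.~\ref{thm:routing} and Thm.~\ref{thm:oracle} are proved in Sec.~\ref{sec:routing} and Sec.~\ref{sec:oracle}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cost Functions.}
We assume that the exponents are distinct, and we count an evaluation of $F_e$ as one arithmetic operation. For a set $S$ of requests, let $w(S)=\sum_{i\in S}w_i$, and abbreviate $F_e(S)=F_e(\sum_{i\in S}w_i(e))$. For nonempty $S\subseteq[N]$, it is immediate from \eqref{eq:rep} that
\begin{equation}\label{eq:growth}
\max_{i\in S}F(w_i)\le F(w(S))\le N^\alpha\max_{i\in S}F(w_i).
\end{equation}

\begin{lemma}\label{lem:K}
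For a REP function $F$ and positive integer weights, $\sum_{i\in S}F(w_i)\le K(F)\,F(w(S))$. Moreover, $\lfloor\kappa(F)\rfloor/(q+1)\le K(F)\le1+\kappa(F)$.
\end{lemma}
\begin{proof}
Let $n=|S|\ge1$. Raise the weights from $1$ to $w_i$ one at a time. The convexity of $g$ gives $\sum_{i\in S}(g(w_i)-g(1))\le g(w(S))-g(n)$. Since $K(F)\ge1$,
\[
\sum_{i\in S}F(w_i)\le nF(1)+F(w(S))-F(n)\le K(F)\,F(w(S)).
\]
Now write $\kappa=\kappa(F)$. If $k=\lfloor\kappa\rfloor\ge1$, then $F(k)\le(q+1)\sigma\le(q+1)F(1)$, which gives the lower bound. For the upper bound, every $k\ge1$ satisfies $kg(1)\le F(k)$ and $k\sigma\le\kappa F(k)$. The latter is clear for $k\le\kappa$. For $k>\kappa$, take $j$ with $\sigma=\xi_j\kappa^{\alpha_j}$ and note that $k\sigma\le\kappa\xi_jk^{\alpha_j}$.
\end{proof}

\paragraph{Poisson Moments.}
For $\beta\ge1$ and $v>0$,
\begin{equation}\label{eq:bias}
\B_\beta(v)/v=\E\big[(1+\Pi_v)^{\beta-1}\big].
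\end{equation}
This quantity is therefore at least $1$ and is nondecreasing in both $v$ and $\beta$. Thinning couples $\Pi_1$ with $\Pi_\varrho$ so that $\E[\Pi_1\mid\Pi_\varrho]=\Pi_\varrho/\varrho$, and Jensen's inequality then gives $\B_\beta(\varrho)\le\varrho^\beta\B_\beta$.

\paragraph{Convexity.}
A function $\phi$ on $\mathbb{Z}_{\ge0}$ is \emph{convex} if its second differences are nonnegative. In that case $\phi(l+wn)\ge\phi(l)+n(\phi(l+w)-\phi(l))$ for all $l,w,n\in\mathbb{Z}_{\ge0}$. Taking expectations yields the \emph{chord principle}: for independent $\mathbb{Z}_{\ge0}$-valued variables $V_i$, the value of $\E\phi(\sum_iw_iV_i)$ does not decrease when a Bernoulli $V_i$ is replaced by any $\mathbb{Z}_{\ge0}$-valued variable of the same mean.

\section{Technical Overview}\label{sec:overview}

The algorithm lets requests and resources respond to common prices. Each request asks the oracle for a cheap reply, and each resource picks the set of requests that is most profitable to serve. This is a subgradient method for the configuration LP of \cite{MS18}, with the usual analysis of online gradient descent \cite{Zin03}. On average the resources pay about $C^*$, and a request uses a resource at most about $\varrho$ times as often as the resource offers to serve it. We then choose the replies independently and derandomize.

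The loss in this last step is governed by the following inequality.

\begin{theorem}\label{thm:decoupling}
Let $F$ be a REP function, let $w_1,\dots,w_N$ be positive integers, and let $\varrho\ge1$. Let $S$ be an arbitrary random subset of $[N]$, and let $X$ contain each $i$ independently with probability $x_i\le\varrho\,\Pb(i\in S)$. Then
\[
\E F(w(X))\le\Gamma_\varrho(F)\cdot\E F(w(S)).
\]
\end{theorem}

Bounding the startup cost and the powers separately would give the sum of the two terms of $\Gamma_\varrho$. To get their maximum, we vary the probability that $S$ is nonempty. As a function of this parameter, a suitable majorant of the left side is first concave and then convex, so it suffices to check the two ends. One end gives $K(F)$ and the other gives the Poisson moment.

For Thm.~\ref{thm:routing}, we first encode label cover by small tests whose loads are deterministic for a satisfying labeling and nearly Poisson otherwise. These tests play the role of the partition systems in \cite{Fei98,PG21}. We realize them in a graph of large girth, following the idea of Andrews \cite{And04} of forcing demands onto canonical paths through random copies. To keep the exact constant, each test draws a separate copy of a request for each of its labels. This keeps the paths of a single request disjoint while the loads in the satisfiable case stay deterministic.

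For Thm.~\ref{thm:oracle}, the good replies are codewords of satisfying assignments of a formula. Tolls that make such a reply unusually cheap reveal it through list decoding. Under all other tolls, the oracle may return an unrelated reply that is about $\varrho$ times larger. Hiding an optimum in a list decodable code is an idea of Dobzinski and Vondr\'ak \cite{DV12}.

\section{Algorithm Description}\label{sec:alg}

Assume $\epsilon\le1/2$ and put $m=N|E|$ and $T=\lceil4m^3N^{2\alpha}/\epsilon^3\rceil$. As in \cite{EKLS18}, the algorithm starts from the solution $p^{\mathrm{init}}$ obtained by calling the oracle for each $i$ with tolls $F_e(w_i(e))$. If its cost is zero, we stop. Otherwise we try a number of guesses $\widehat C$ for $C^*$ (Pseudocode~\ref{alg:prices}).

Given a guess, let $A_e=\{i:F_e(w_i(e))\le\widehat C\}$ and call a pair $(i,e)$ \emph{admissible} if $i\in A_e$. The vectors $a^t$, $\pi^t$, and $d^t$ below are indexed by the admissible pairs. In oracle calls, an inadmissible pair has toll $2\varrho|E|\eta T$, where $\eta=\epsilon\widehat C/m$. If the oracle nevertheless uses such a pair, the guess is abandoned.

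\begin{algorithm}[ht]
\caption{\Alg}\label{alg:prices}
\begin{algorithmic}[1]
\For{$\widehat C=2^{-j}C(p^{\mathrm{init}})$, $j=0,1,\dots,\lfloor\log_2(\varrho N^{\alpha+1})\rfloor$}
 \State $\eta\gets\epsilon\widehat C/m$ and $a^0\gets0$
 \For{$t=0,\dots,T-1$}
  \State $\pi^t_{i,e}\gets\eta(\lfloor a^t_{i,e}\rfloor+1)$ for all admissible $(i,e)$
  \State $p_i^t\gets$ the oracle's reply under the tolls $\pi^t_{i,e}$, for all $i$
  \State $S_e^t\gets$ a set $S\subseteq A_e$ minimizing $F_e(S)-\sum_{i\in S}\pi^t_{i,e}$, for all $e$ \label{line:knapsack}
  \State $d^t_{i,e}\gets\one[e\in p_i^t]/\varrho-\one[i\in S_e^t]$ and $a^{t+1}_{i,e}\gets\max\{0,a^t_{i,e}+d^t_{i,e}\}$
 \EndFor
 \State choose $p_i\in\{p_i^0,\dots,p_i^{T-1}\}$ for all $i$ by Lem.~\ref{lem:round} and record $p$
\EndFor
\State \Return the cheapest recorded solution
\end{algorithmic}
\end{algorithm}

All prices $\pi^t_{i,e}$ lie in $\{\eta,2\eta,\dots,T\eta\}$. Line~\ref{line:knapsack} is therefore solved exactly by the knapsack dynamic program, which finds in $O(N^2T)$ steps the lightest set of each total price. Since $F_e$ is nondecreasing, one of these sets is optimal.

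\begin{lemma}\label{lem:round}
Let $\tilde p$ be the random solution in which each request $i$ independently picks $p_i^t$ for a uniform $t$. A solution $p$ with $C(p)\le\E C(\tilde p)+\epsilon\widehat C$ can be computed deterministically in $\operatorname{poly}(N,|E|,1/\epsilon)$ operations.
\end{lemma}
\begin{proof}
Take an integer $M=O(|E|N^\alpha/\epsilon)$ with $(1+1/M)^\alpha-1\le\epsilon/(|E|N^\alpha)$. For each $e$ with $A_e\ne\emptyset$, let $W_e=\max_{i\in A_e}w_i(e)$ and round the admissible weights up to multiples of $W_e/M$. This leaves the startup cost unchanged. Writing $g_e$ for the convex part of $F_e$, it raises $F_e(S)$, $S\subseteq A_e$, by at most
\[
g_e(NW_e(1+1/M))-g_e(NW_e)\le\frac{\epsilon}{|E|N^\alpha}\,N^\alpha g_e(W_e)\le\frac{\epsilon\widehat C}{|E|}.
\]
Each rounded load is a sum of independent variables and takes at most $NM+1$ values. Its distribution is computed by dynamic programming, also after some replies have been fixed. The method of conditional expectations, applied to the rounded cost, gives $p$.
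\end{proof}

\section{Analyzing \Alg}\label{sec:analysis}

Let $p^*$ be optimal and let $S_e^*=\{i:e\in p_i^*\}$. By \eqref{eq:growth} and the oracle's guarantee,
\[
C(p^{\mathrm{init}})\le N^\alpha\sum_i\sum_{e\in p_i^{\mathrm{init}}}F_e(w_i(e))\le\varrho N^\alpha\sum_i\sum_{e\in p_i^*}F_e(w_i(e))\le\varrho N^{\alpha+1}C^*.
\]
Hence some guess satisfies $C^*\le\widehat C\le2C^*$, and we fix it. Then $S_e^*\subseteq A_e$, so $p_i^*$ always has toll at most $|E|\eta T$ and the guess is not abandoned. Define
\[
x_{i,e}=\frac1T\sum_{t<T}\one[e\in p_i^t],\qquad y_{i,e}=\frac1T\sum_{t<T}\one[i\in S_e^t].
\]

\begin{lemma}\label{lem:prices}
We have $\frac1T\sum_{t<T}\sum_eF_e(S_e^t)\le(1+3\epsilon)C^*$. Moreover, $x_{i,e}\le\varrho y_{i,e}+\varrho\epsilon/(mN^\alpha)$ for all $i$ and $e$.
\end{lemma}
\begin{proof}
The choices of $S_e^t$ and $p_i^t$ imply that
\begin{align*}
\sum_eF_e(S_e^t)+\langle\pi^t,d^t\rangle
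&=\sum_e\Big(F_e(S_e^t)-\sum_{i\in S_e^t}\pi^t_{i,e}\Big)+\frac1\varrho\sum_i\sum_{e\in p_i^t}\pi^t_{i,e}\\
&\le\sum_e\Big(F_e(S_e^*)-\sum_{i\in S_e^*}\pi^t_{i,e}\Big)+\sum_i\sum_{e\in p_i^*}\pi^t_{i,e}=C^*.
\end{align*}
Since $|d^t_{i,e}|\le1$, we have $\langle\pi^t,d^t\rangle\ge\eta\langle a^t,d^t\rangle-\eta m$ and $\|a^{t+1}\|_2^2\le\|a^t\|_2^2+2\langle a^t,d^t\rangle+m$. Summing over $t$ and recalling that $\eta m=\epsilon\widehat C$, we obtain
\[
\sum_{t<T}\sum_eF_e(S_e^t)+\frac\eta2\|a^T\|_2^2\le T\Big(C^*+\frac32\epsilon\widehat C\Big).
\]
The first assertion follows. The right side is at most $2T\widehat C$, so $\|a^T\|_2^2\le4Tm/\epsilon$. For an admissible pair, $a^T_{i,e}\ge\sum_td^t_{i,e}$, and thus
\[
x_{i,e}/\varrho-y_{i,e}\le\sqrt{4m/(\epsilon T)}\le\epsilon/(mN^\alpha).
\]
For an inadmissible pair, $x_{i,e}=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:alg}]
Let $\Gamma=\max_e\Gamma_\varrho(F_e)\ge\varrho$. In $\tilde p$, the requests use $e$ independently with probabilities $x_{i,e}$. Lower these to $\min\{x_{i,e},\varrho y_{i,e}\}$. Under the natural coupling, the set of users of $e$ changes with probability at most $N\varrho\epsilon/(mN^\alpha)$, and by \eqref{eq:growth} its cost never exceeds $N^\alpha\widehat C$. So the total expected cost changes by at most $\varrho\epsilon\widehat C$.

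Now apply Thm.~\ref{thm:decoupling} to each $e$, taking $S=S_e^t$ for a uniform $t$. With Lem.~\ref{lem:round} and Lem.~\ref{lem:prices}, this gives
\[
C(p)\le\Gamma(1+3\epsilon)C^*+\varrho\epsilon\widehat C+\epsilon\widehat C\le(1+7\epsilon)\Gamma C^*.
\]
Rescaling $\epsilon$ gives the ratio, and the running time follows from Sec.~\ref{sec:alg}.
\end{proof}

\section{Decoupling with a Startup Cost}\label{sec:decoupling}

This section proves Thm.~\ref{thm:decoupling}. We may assume that $\Pb(S\neq\emptyset)>0$. Let $S^+$ be distributed as $S$ conditioned on being nonempty, and set
\[
W=w(S^+),\quad\mu_i=\Pb(i\in S^+),\quad k=\sum_i\mu_i\ge1,\quad u=\varrho\,\Pb(S\ne\emptyset),\quad R=\Gamma_\varrho(F)/\varrho.
\]
Then $x_i\le u\mu_i$ and $u\le\varrho$, and our goal becomes
\begin{equation}\label{eq:goal}
\E F(w(X))\le Ru\,\E F(W).
\end{equation}
Let $Z_v=\sum_iw_i\Pi_{v\mu_i}$, where the Poisson variables are independent. By \eqref{eq:bias}, for $v\le\varrho$ and $\Pi_v$ independent of $W$,
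\begin{equation}\label{eq:gbound}
\E g(\Pi_vW)=\sum_j\xi_j\B_{\alpha_j}(v)\,\E W^{\alpha_j}\le Rv\,\E g(W).
\end{equation}

\subsection{Convex Comparisons}

The first lemma is the inequality of \cite{MS18} with a general Poisson parameter.

\begin{lemma}\label{lem:convex}
If $\phi$ is convex and nondecreasing, then $\E\phi(w(X))\le\E\phi(Z_u)$, and $\E\phi(Z_v)\le\E\phi(\Pi_vW)$ for all $v\ge0$.
\end{lemma}
\begin{proof}
The first inequality follows from the chord principle and monotonicity. For the second, write $Z_v=\sum_{A\ne\emptyset}\sum_{i\in A}w_iV_{A,i}$ with independent Poisson variables $V_{A,i}$ of mean $v\,\Pb(S^+=A)$. The inner sum is a convex combination of the identically distributed variables $w(A)V_{A,i}$. By Jensen's inequality, replacing it with one of them does not decrease $\E\phi$. After all these replacements, the sum is distributed as $W_1+\dots+W_{\Pi_v}$ for independent copies $W_r$ of $W$. Finally, $\E\phi(W_1+\dots+W_n)\le\E\phi(nW)$ for every $n$, again by Jensen's inequality.
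\end{proof}

When $R<2$, we shall need to know that this comparison has slack if $S^+$ is not a singleton.

\begin{lemma}\label{lem:slack}
Let $1<\beta<2$ and $b=\B_\beta-1$. Then $\B_\beta\,\E W^\beta-\E Z_1^\beta\ge2^\beta b\,(k-1)/3$.
\end{lemma}
\begin{proof}
For $l\ge0$, the integral $\int_0^\infty(\eu^{-zl}-1+zl)z^{-1-\beta}dz$ is a positive constant times $l^\beta$. Hence, for nonnegative variables $V,V'$ of equal finite mean,
\begin{equation}\label{eq:laplace}
\E\eu^{-zV}\le\E\eu^{-zV'}\text{ for all }z>0\quad\Longrightarrow\quad\E V^\beta\le\E(V')^\beta.
\end{equation}
Let $V_1,\dots,V_N$ be independent copies of $\Pi_1$, independent of $S^+$, and put $Y_A=\sum_{i\in A}w_iV_i$. By Jensen's inequality,
\[
\E\eu^{-zZ_1}=\exp\Big(-\E\sum_{i\in S^+}(1-\eu^{-zw_i})\Big)\le\E\eu^{-zY_{S^+}},
\]
so $\E Z_1^\beta\le\E Y_{S^+}^\beta$. It thus suffices to show that $\B_\beta w(A)^\beta-\E Y_A^\beta\ge2^\beta b(n-1)/3$ for each set $A$ of size $n\ge1$.

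The left side is nondecreasing in each $w_i$, viewed as a real variable. Indeed, the inequalities of H\"older and Minkowski give
\[
\E[V_iY_A^{\beta-1}]\le\|V_i\|_\beta\|Y_A\|_\beta^{\beta-1}\le\B_\beta w(A)^{\beta-1}.
\]
We may therefore assume unit weights. Writing $\B_\beta(n)=n^\beta(1+b_n)$, it remains to prove
\begin{equation}\label{eq:unit}
n^\beta(b-b_n)\ge2^\beta b(n-1)/3.
\end{equation}
For $n=1$, both sides vanish.

For $n=2$, let $V'$ equal $1$ with probability $1/3$ and a copy of $\Pi_1$ otherwise. Put $y=1-\eu^{-z/2}\in(0,1)$. Then $\E\eu^{-z\Pi_2/2}=\eu^{-2y}$, whereas
\[
\eu^{2y}\,\E\eu^{-zV'}=\tfrac13\big((1-y)\eu^y\big)^2+\tfrac23\eu^{y^2}\ge\tfrac13(1-y^2)^2+\tfrac23(1+y^2)\ge1.
\]
By \eqref{eq:laplace}, $b_2\le2b/3$, which is \eqref{eq:unit}.

For $n\ge3$, Jensen's inequality in \eqref{eq:bias} gives $b_n\le(1+1/n)^{\beta-1}-1$. It also gives $b\ge\eu^{0.54(\beta-1)}-1$, because
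\[
\E\ln(1+\Pi_1)\ge\eu^{-1}\big(\ln2+\tfrac12\ln3+\tfrac16\ln4\big)>0.54.
\]
Since the exponential is convex, $b_n\le b\ln(1+1/n)/0.54$. Using $n^\beta\ge2^\beta n/2$, we get
\[
n^\beta(b-b_n)\ge2^\beta b\cdot\frac12\Big(n-\frac{n\ln(1+1/n)}{0.54}\Big).
\]
The factor multiplying $2^\beta b$ exceeds $0.7$ for $n=3$. For $n\ge4$, it exceeds $(n-2)/2\ge(n-1)/3$.
\end{proof}

\subsection{A Concave--Convex Majorant}

Two cases of \eqref{eq:goal} are immediate. If $u\ge1$, then the startup cost is at most $\sigma\le Ru\sigma$, and Lem.~\ref{lem:convex} with \eqref{eq:gbound} handles $g$. Next, let $c=g(2)-2g(1)>0$. If $\sigma\le c$, then $F$ is convex on $\mathbb{Z}_{\ge0}$, and so
\[
\E F(w(X))\le\E F(\Pi_uW)\le u\sigma+Ru\,\E g(W).
\]

Assume from now on that $u<1$ and $s=\sigma-c>0$. Write $F(l)=s\one[l>0]+h(l)$, where $h(l)=c\one[l>0]+g(l)$ is convex and nondecreasing on $\mathbb{Z}_{\ge0}$. For $v\in[0,1]$, define
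\[
\psi(v)=v+(1-1/k)(1-\eu^{-kv}),\qquad f(v)=s\,\psi(v)+\E h(Z_v).
\]

\begin{claim}\label{cl:major}
$\E F(w(X))\le f(u)$.
\end{claim}
\begin{proof}
By Lem.~\ref{lem:convex}, it suffices to show that $\Pb(X\ne\emptyset)\le\psi(u)$. Since $1-u\mu_i\ge(1-u)^{\mu_i}$, this probability is at most $1-(1-u)^k$. The functions $1-(1-v)^k$ and $\psi(v)$ vanish at $0$, and their derivatives satisfy
\[
k(1-v)^{k-1}\le k\eu^{-(k-1)v}\le1+(k-1)\eu^{-kv}.
\]
The last step uses the convexity of the exponential.
\end{proof}

\begin{claim}\label{cl:shape}
We have $f(0)=0$ and $f'(0)\le R\,\E F(W)$. Moreover, for some $v_0\in[0,1]$, $f$ is concave on $[0,v_0]$ and convex on $[v_0,1]$.
\end{claim}
\begin{proof}
The variable $Z_v$ is a sum of $\Pi_{kv}$ independent terms, each obtained by choosing $i$ with probability $\mu_i/k$ and taking $w_i$. Let $h_n$ be the expectation of $h$ on a sum of $n$ such terms. The sequence $(h_n)$ is convex because $h$ is, and $\E h(Z_v)=\eu^{-kv}\sum_nh_n(kv)^n/n!$. Hence, by Lem.~\ref{lem:K},
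\[
f'(0)=sk+kh_1=\E\sum_{i\in S^+}F(w_i)\le R\,\E F(W).
\]
Furthermore,
\[
\eu^{kv}f''(v)=-sk(k-1)+k^2\sum_{n\ge0}(h_{n+2}-2h_{n+1}+h_n)\frac{(kv)^n}{n!}
\]
is nondecreasing in $v$.
\end{proof}

\begin{claim}\label{cl:end}
$f(1)\le R\,\E F(W)$.
\end{claim}
\begin{proof}
With $\theta=(1-1/k)(1-\eu^{-k})\in[0,1)$, we have $f(1)=\sigma+s\theta-c\eu^{-k}+\E g(Z_1)$. If $R\ge2$, then $\sigma+s\theta\le R\sigma$, and Lem.~\ref{lem:convex} with \eqref{eq:gbound} finishes the proof.

Suppose that $R<2$ and let $r=R-1$. Every exponent $\beta$ occurring in $F$ satisfies $\B_\beta\le R<\B_2$, so $\beta<2$. As $K(F)\le R$, we have $s=2F(1)-F(2)\le r(\sigma+g(2))$. Together with $\sigma>c$, this gives
\[
s\theta-r\sigma\le r\big(\theta g(2)-(1-\theta)c\big).
\]
It is therefore enough to prove
\[
r\big(\theta g(2)-(1-\theta)c\big)-c\eu^{-k}\le R\,\E g(W)-\E g(Z_1).
\]
This inequality is linear in $g$, so we verify it for $g(l)=l^\beta$, where $1<\beta<2$ and $b=\B_\beta-1\le r$. Now $c=2^\beta-2$, and the inequality reads
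\begin{equation}\label{eq:mono}
r\big(2\theta+(2\theta-1)c\big)-c\eu^{-k}\le(1+r)\E W^\beta-\E Z_1^\beta.
\end{equation}
The coefficient of $r$ on the left is at most $2^\beta\theta\le4(1-1/k)\le k\le\E W^\beta$. So we may assume that $r=b$. By \eqref{eq:bias} and concavity, $\B_\beta\le2^{\beta-1}$, that is, $c\ge2b$. The left side of \eqref{eq:mono} is thus at most $b\big(2(\theta-\eu^{-k})+(2\theta-1)c\big)$. Since $2+c=2^\beta$, Lem.~\ref{lem:slack} yields \eqref{eq:mono} once we check that
\[
2\theta-1\le\frac{k-1}3\qquad\text{and}\qquad\theta-\eu^{-k}\le\frac{k-1}3.
\]
The first holds because $2\theta-1\le1-2/k$ and $k^2-4k+6>0$. The second is equivalent to $(k-1)(3-k)\le3(2k-1)\eu^{-k}$, which is trivial for $k\ge3$. For $1\le k\le3$, use $\eu^{-k}\ge\eu^{-2}(3-k)\ge\frac2{15}(3-k)$ and $k-1\le\frac25(2k-1)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:decoupling}]
By Claim~\ref{cl:shape}, the function $f(v)-Rv\,\E F(W)$ is nonpositive on $[0,v_0]$. It is convex on $[v_0,1]$ and nonpositive at $1$ by Claim~\ref{cl:end}. It is therefore nonpositive at $u$, and Claim~\ref{cl:major} gives \eqref{eq:goal}.
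\end{proof}

\section{Hardness of Routing}\label{sec:routing}

We prove Thm.~\ref{thm:routing}. In this section and the next, $F$ is fixed, $\alpha=\alpha(F)$, and $\xi$ is the coefficient of $l^\alpha$. Constants may depend on $F$ and $\epsilon$.

\subsection{From Label Cover to Templates}

A \emph{label cover} instance is a biregular bipartite graph on $U\cup V$ with label sets $A$ for $U$ and $B$ for $V$, and a map $\pi_{uv}:A\to B$ on each edge. A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. For every $\delta>0$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a $\delta$ fraction can, with degrees and alphabets bounded in terms of $\delta$ \cite{ALMSS98,Raz98,Fei98}.

We may also require \emph{smoothness} \cite{Kho02}: for all $u$ and all $a\ne a'$, a random neighbor $v$ has $\pi_{uv}(a)=\pi_{uv}(a')$ with probability at most $\delta$. To obtain it, let $J=\lceil1/\delta\rceil$, replace $U$ by $U^J$, and join each tuple to the tuples obtained by replacing one coordinate with a neighbor in $V$. The constraint projects the label in that coordinate and keeps the others. Two distinct labels can collide for at most one choice of the coordinate. Completeness is clear, and soundness is seen by fixing the position and the other coordinates.

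A \emph{template} $f$ is a list of \emph{slots} $(u,a)\in U\times A$. Given distributions $x=(x_u)_{u\in U}$ on $A$, let $\ell_f(x)$ be a sum of independent Bernoulli variables, one of mean $x_u(a)$ for each slot $(u,a)$. For a multiset $\T$ of templates and a weight $w$, put
\[
\val(x)=\frac1{|\T|}\sum_{f\in\T}\E F(w\,\ell_f(x)).
\]

\begin{lemma}\label{lem:templates}
There are constants $w$, $\Delta$, and $Y>0$ for which it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] $\val(x)=Y$ for some $x$ consisting of point masses.
\item[No:] $\val(x)\ge(\Gamma_1(F)-\epsilon)Y$ for all $x$.
\end{description}
Here $|A|\le\Delta$, each template has at most $\Delta$ slots, and each $u$ occurs in at least one and at most $\Delta$ slots overall.
\end{lemma}
\begin{proof}
Start from smooth label cover with a small $\delta$. Let $y_v(b)$ be the average of $x_u(\pi_{uv}^{-1}(b))$ over the neighbors $u$ of $v$. Labeling the vertices independently according to $x_u$ and $y_v$ satisfies an expected fraction $\E_v\sum_by_v(b)^2$ of the edges. In the No case, therefore,
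\begin{equation}\label{eq:spread}
\E_v\sum_by_v(b)^2\le\delta\qquad\text{for every }x.
\end{equation}

\emph{Suppose that $\Gamma_1(F)=K(F)$.} Let $k$ attain the maximum defining $K(F)$, and let $w=1$. Create a template for each $v$, each $b\in B$, and each sequence $u_1,\dots,u_k$ of neighbors of $v$. Its slots are $(u_j,a)$ for $j\in[k]$ and $a\in\pi_{u_jv}^{-1}(b)$. Under a satisfying labeling, $\ell_f=k$ if $b$ is the label of $v$, and $\ell_f=0$ otherwise. So $Y=F(k)/|B|$.

In the No case, choose $v,u_1,\dots,u_k$ at random and sum over $b$. We have $\sum_b\E\ell_f=k$. In $\sum_b\E\binom{\ell_f}2$, the pairs of slots with different indices $j$ contribute at most $\binom k2\delta$ by \eqref{eq:spread}. The pairs with the same index contribute at most $k\delta/2$ by smoothness. Since $F(\ell)\ge F(1)\big(\ell-\binom\ell2\big)$,
\[
\val(x)\ge F(1)(k-k^2\delta/2)/|B|=K(F)(1-k\delta/2)Y.
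\]

\emph{Suppose that $\Gamma_1(F)=\B_\alpha$.} Create a template for each $v$ and each sequence $(u_b)_{b\in B}$ of neighbors of $v$. Its slots are $(u_b,a)$ for $b\in B$ and $a\in\pi_{u_bv}^{-1}(b)$. Under a satisfying labeling, $\ell_f=1$ for every template. So $Y=F(w)$.

In the No case, fix $v$ and choose the sequence at random. Then $\ell_f$ is a sum of independent $\mathbb{Z}_{\ge0}$-valued variables with means $y_v(b)$, $b\in B$. By the chord principle, its $\alpha$th moment is at least that of the sum of independent Bernoulli variables with these means. By Le Cam's inequality \cite{LC60}, the latter sum is within total variation distance $\sum_by_v(b)^2$ of $\Pi_1$. Hence, for any $n$, \eqref{eq:spread} gives
\[
\val(x)\ge\xi w^\alpha\big(\E\min\{\Pi_1,n\}^\alpha-n^\alpha\delta\big).
\]
As $\xi w^\alpha/F(w)\to1$ for $w\to\infty$, it suffices to take $w$ and $n$ large and then $\delta$ small.

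In both constructions the bounds on the slots hold because the degrees and alphabets are constant.
\end{proof}

\subsection{A Sparse Lift}

Let $\Phi=F(w\Delta)$ and let $\zeta>0$ be a small constant. Choose integer constants in the following order:
\[
n\ge\frac{\Phi}{\zeta g(1)},\qquad\Lambda\ge\frac{\Delta\Phi}\zeta,\qquad
D\ge\max\Big\{\frac{n\Delta\Phi}\zeta,\ \frac{8\Delta\Phi^2(\Delta\ln\Delta+1)}{\zeta^2}\Big\},
\]
then $L=\Delta Dn\Lambda$ and $\gamma=2L+2$, and finally a sufficiently large $M$.

The requests are the pairs in $U\times[M]$. The \emph{cells} are the triples in $\T\times[D]\times[M]$, and $\mathcal N=|\T|DM$ is their number. For each $f\in\T$, $d\in[D]$, and slot $(u,a)$ of $f$, choose a permutation $\rho$ of $[M]$. For every $j\in[M]$, declare $(i,a)$ with $i=(u,\rho(j))$ to be a \emph{member} of the cell $(f,d,j)$. Let $H$ be the bipartite multigraph that has one edge between a cell and a request for each such membership. It is a lift of a base multigraph on $U\cup(\T\times[D])$ with maximum degree at most $\Delta D$.

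Given an assignment $\lambda$ of labels in $A$ to the requests, let $\ell_c(\lambda)$ count the members $(i,a)$ of cell $c$ with $\lambda(i)=a$. Let $x^\lambda_u$ be the distribution of the labels on $\{u\}\times[M]$. Call a template $f$ \emph{faithful} if every $\lambda$ satisfies
\[
\frac1{DM}\sum_{d,j}F\big(w\,\ell_{(f,d,j)}(\lambda)\big)\ge\E F\big(w\,\ell_f(x^\lambda)\big)-\zeta.
\]
A cell is \emph{good} if its template is faithful and it lies on no cycle of length at most $\gamma$ in $H$, counting parallel edges as a cycle. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:lift}
Permutations for which at most $\zeta\mathcal N/\Phi$ cells are bad can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
First choose the permutations uniformly and independently. For fixed $f$ and $\lambda$, each $\ell_{(f,d,j)}(\lambda)$ is distributed as $\ell_f(x^\lambda)$. Expose the at most $\Delta DM$ permutation values belonging to $f$ one at a time. A transposition affects two cells, so the Doob martingale of the sum above has differences at most $2\Phi$. By Azuma's inequality, the required bound fails with probability at most $\exp(-\zeta^2DM/(8\Delta\Phi^2))$. At most $\Delta^{\Delta M}$ restrictions of $\lambda$ are relevant to $f$. Hence $f$ is unfaithful with probability at most $\eu^{-M}$.

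A cycle of length $r\le\gamma$ in $H$ is specified by a closed walk in the base and by $r$ indices in $[M]$. There are at most $|\T|D(\Delta D)^rM^r$ choices. Each prescribes $r$ distinct permutation values, so it occurs with probability at most $(M-r)^{-r}\le(2/M)^r$, provided that $M\ge2\gamma$. Altogether, the expected fraction of bad cells is at most $\gamma^2(2\Delta D)^\gamma/M+\eu^{-M}$. This is at most $\zeta/\Phi$ for a large constant $M$.

Whether a given cell is bad depends on a constant number of permutations, each of constant size. The method of conditional expectations therefore runs in polynomial time.
\end{proof}

\subsection{The Network}

For every good cell $c$, create a path of $\Lambda$ edges from $c^-$ to $c^+$, called its \emph{trunk}. The trunks are vertex disjoint. For every request $i$, create terminals $s_i,t_i$, and for every $a\in A$, create an $(s_i,t_i)$-path called the \emph{track} $(i,a)$. It starts with a path of $n\Lambda$ new edges with new inner vertices. It then traverses, in any order and each from $c^-$ to $c^+$, the trunks of the good cells having $(i,a)$ as a member. Each trunk is followed by one new edge. The new edges are \emph{private} to $i$. All edges have cost function $F$, and all weights equal $w$.

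Let $G_i$ be the union of the tracks of $i$. A good cell has at most one member involving $i$, so these tracks are internally disjoint. Each contains at most $\Delta D$ trunks. The next lemma says that every route of request $i$, even in the undirected network, essentially follows a track.

\begin{lemma}\label{lem:track}
For every $(s_i,t_i)$-path $p$, there is a track of $i$ such that $p$ contains all but at most $|p|/(n\Lambda)$ of its trunks.
\end{lemma}
\begin{proof}
A \emph{detour} of $c$ is a $(c^-,c^+)$-path using no edge of the trunk of $c$. An \emph{excursion} from $G_j$ is a path of positive length with both ends in $G_j$ and with no edge or inner vertex in $G_j$.

We first show that an excursion $Q$ from $G_j$ with $|Q|\le L$ is a detour of a trunk in $G_j$. The ends of $Q$ are ends of trunks in $G_j$, say those of $c$ and $c'$. Map each edge of $Q$ to the cell or request owning it. This traces a walk from $c$ to $c'$ in $H$ that avoids $j$ and has length at most $2|Q|$. If $c\ne c'$, then $c$ lies on a cycle of length at most $2L+2=\gamma$, which is impossible. So $c=c'$, and the ends of $Q$ are $c^-$ and $c^+$.

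Next, every detour has at least $n\Lambda$ edges. Otherwise, take a shortest detour $Q$ over all cells, say of $c$, so that $|Q|<n\Lambda$. Its first edge is private to some request $j$, and the trunk of $c$ lies in $G_j$. Any excursion from $G_j$ within $Q$ would be a shorter detour, so $Q\subseteq G_j$. Then $Q$ and the trunk form a cycle in $G_j$, which must consist of two whole tracks. Thus $|Q|\ge n\Lambda$, a contradiction.

If $|p|\ge L$, then the lemma is trivial, since $L/(n\Lambda)=\Delta D$. Otherwise $p$ consists of edges of $G_i$ and at most $|p|/(n\Lambda)$ detours of trunks in $G_i$. Replacing the detours by their trunks gives an $(s_i,t_i)$-walk in $G_i$. This walk contains a track, which has the required property.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:routing}]
In the Yes case, route all requests in $\{u\}\times[M]$ along their tracks for the label of $u$. The trunks cost at most $\Lambda\mathcal NY$. At most $|U|Mn\Lambda+\Delta\mathcal N$ private edges are used, each at cost $F(w)\le\Phi$. Since $|U|M\le\Delta\mathcal N/D$, the total cost is at most $\Lambda\mathcal N(Y+2\zeta)$.

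In the No case, consider any routing $p$, of cost $C$. Since $F(l)\ge g(1)l$ for integers $l \ge 0$, we have $\sum_i|p_i|\le C/g(1)$. Let $\lambda(i)$ be the label of the track given by Lem.~\ref{lem:track} for $p_i$. For all but at most $C/(g(1)n\Lambda)$ good cells $c$, every edge of the trunk of $c$ has load at least $w\,\ell_c(\lambda)$. Hence
\[
C\ge\Lambda\sum_{c\text{ good}}F(w\,\ell_c(\lambda))-\frac{\Phi C}{g(1)n}\ge\Lambda\mathcal N\big(\val(x^\lambda)-2\zeta\big)-\zeta C,
\]
where the second step uses faithfulness and Lem.~\ref{lem:lift}. The ratio between the optima in the two cases is thus at least
\[
\frac{(\Gamma_1(F)-\epsilon)Y-2\zeta}{(1+\zeta)(Y+2\zeta)},
\]
which exceeds $\Gamma_1(F)-2\epsilon$ for small $\zeta$.

For directed graphs, orient every track from $s_i$ to $t_i$. The Yes routing remains feasible, and the optimum cannot decrease.
\end{proof}

\section{Hardness with an Approximate Oracle}\label{sec:oracle}

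We prove Thm.~\ref{thm:oracle} by a reduction from 3SAT. We use the following result \cite{GS00,GR08}. For every fixed $\delta>0$, there are polynomial time computable codes $c:\{0,1\}^n\to\{0,1\}^B$, with $n\le B\le\operatorname{poly}(n)$, and a deterministic polynomial time decoder. Given a word, the decoder lists all $a$ such that $c(a)$ agrees with it in at least $(1/2+\delta)B$ positions.

\paragraph{The Instance.}
Let $L=2^\ell>\varrho$ be a large constant. The number $N$ of requests, their common weight $w$, and their \emph{offsets} $r_i\in\{0,1\}^\ell$ are chosen as follows.
\begin{enumerate}
\item[(a)] If $\Gamma_\varrho(F)=\varrho K(F)$, let $N=k$ attain the maximum defining $K(F)$, let $w=1$, and let all offsets be zero.
\item[(b)] Otherwise, let $N=L$, let $w$ be a large constant, and let the offsets enumerate $\{0,1\}^\ell$.
\end{enumerate}
Next choose a small constant $\eta>0$ and positive integers $m,M$ such that $\theta=m/M$ lies between $(1-2\eta)\varrho/L$ and $(1-\eta)\varrho/L$. Take the code $c$ with $\delta=\eta^2/\ell$.

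Given a formula $\varphi$ on $n$ variables, let $E=[B]^\ell\times\{0,1\}^\ell\times\mathbb{Z}_M^N$. For $J\in[B]^\ell$, write $c_J(a)=(c_{J_1}(a),\dots,c_{J_\ell}(a))$. Request $i$ has two kinds of replies.
\begin{itemize}
\item For each assignment $a$ satisfying $\varphi$, the \emph{hidden} reply $H_i(a)=\{(J,s,z):s=c_J(a)\oplus r_i\}$.
\item For each $h\in\mathbb{Z}_M$, the \emph{public} replies obtained from $\{(J,s,z):z_i-h\in\{1,\dots,m\}\}$ by deleting at most $\lfloor\eta|E|\rfloor$ resources.
\end{itemize}
The set $E$ has polynomial size, and $\varphi$ together with the constants describes the requests succinctly.

\begin{lemma}\label{lem:decode}
These requests admit a deterministic polynomial time reply $\varrho$-oracle.
\end{lemma}
\begin{proof}
Fix $i$ and tolls $\tau$. A cheapest public reply is found by trying each $h$ and deleting the most expensive resources. Let $\tau_0$ be its toll. We show how to list all $a$ with $\varrho\,\tau(H_i(a))<\tau_0$. The oracle then returns the cheapest among that public reply and the hidden replies of the listed assignments that satisfy $\varphi$.

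Let $\vartheta$ be the $(\lfloor\eta|E|\rfloor+1)$st largest toll. Put $\tau'=\min\{\tau,\vartheta\}/\vartheta\in[0,1]$, and let $\bar\tau\ge\eta$ be the average of $\tau'$ over $E$. Deleting the $\lfloor\eta|E|\rfloor$ most expensive resources and averaging over $h$ shows that $\tau_0\le\theta\vartheta|E|\bar\tau$. Suppose that $\varrho\,\tau(H_i(a))<\tau_0$. As $|H_i(a)|=|E|/L$, the average of $\tau'$ over $H_i(a)$ is less than $(1-\eta)\bar\tau\le\bar\tau-\eta^2$. In terms of $\psi(J,s)=\E_z\tau'(J,s\oplus r_i,z)$, this says
\[
\E_J\psi(J,c_J(a))<\E_{J,s}\psi(J,s)-\eta^2.
\]
Replace the $\ell$ uniform bits of $s$ by the bits of $c_J(a)$ one at a time. At some position the expectation drops by more than $\delta$. By averaging, we can fix the indices and bits in all other positions so that the restricted function $\psi_0:[B]\times\{0,1\}\to[0,1]$ satisfies
\[
\E_j\psi_0(j,c_j(a))<\E_{j,b}\psi_0(j,b)-\delta.
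\]
With $d_j=\psi_0(j,1)-\psi_0(j,0)$, this is $\E_j(-1)^{c_j(a)}d_j>2\delta$. For $y$ uniform in $[-1,1]$, we have $d_j=\E_y\operatorname{sgn}(d_j-y)$. Hence, for some $y$, the word $(\one[d_j<y])_{j\in[B]}$ agrees with $c(a)$ in more than $(1/2+\delta)B$ positions.

There are at most $\ell(2B)^{\ell-1}$ restrictions, and each gives at most $B+1$ such words. Decoding all of them produces the list.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:oracle}]
Suppose that $a$ satisfies $\varphi$, and let every request choose $H_i(a)$. In case (a) these replies coincide, and the cost is $|E|F(k)/L$. In case (b) they partition $E$, and the cost is $|E|F(w)$.

If $\varphi$ is unsatisfiable, then all replies are public. Before the deletions, the number of requests using a uniformly random resource has distribution $\mathrm{Bin}(N,\theta)$. The deletions affect at most $N\eta|E|$ resources. Every solution therefore costs at least
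\[
|E|\big(\E F(w\,\mathrm{Bin}(N,\theta))-N\eta F(wN)\big).
\]
Let $\eta\to0$, so that $\theta\to\varrho/L$. In case (a), keeping only the event that the binomial equals $1$, the limit of the gap is at least $\varrho K(F)(1-\varrho/L)^{k-1}$. In case (b), it is at least
\[
\frac{\xi w^\alpha}{F(w)}\,\E\big[\mathrm{Bin}(L,\varrho/L)^\alpha\big].
\]
As $L$ grows (and $w$ too, in case (b)), these bounds tend to $\varrho K(F)$ and $\B_\alpha(\varrho)$, respectively. Suitable constants thus give a gap larger than $\Gamma_\varrho(F)-\epsilon$.
\end{proof}

\end{document}
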